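\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\hh}{\mathcal{H}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\seeds}{\mathcal{S}}
\newcommand{\ti}{\mathcal{T}}
\newcommand{\pp}{\mathcal{P}}
\newcommand{\elle}[1]{\mathcal{L}(#1)}
\newcommand{\E}{\mathsf{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\no}[1]{\|#1\|}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Extremal covariant POVMs: an elementary proof]{Extremal covariant positive operator valued measures: an elementary proof for compact groups}
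\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the characterization, due to Carmeli, Heinosaari, Pellonp\"a\"a and Toigo, of the extremal covariant positive operator valued measures on a transitive space of a compact group. The imprimitivity theorem and Fourier--Plancherel theory are replaced by an explicit inversion formula, which is verified by one change of variables.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

A quantum observable is described by a normalized positive operator valued measure (POVM). When a group $G$ acts on both the system and the outcomes, the observables which respect the symmetry are the covariant POVMs. They form a convex set, and its extreme points are those which cannot be produced by choosing at random between two different covariant observables.

For the circle group and a multiplicity free representation, finding these extreme points amounts to finding the extremal correlation matrices \cite{LiTa94,KiPe08}. Finite dimensional representations of compact groups were treated in \cite{Dariano04,ChDa04}. Carmeli, Heinosaari, Pellonp\"a\"a and Toigo \cite[Theorem~2 and Corollary~4]{CHPT08} solved the problem for every representation of a compact group $G$ and every transitive space $G/H$. Extensions to type I groups and to general covariant kernels followed in \cite{HoPe09,HaPe17}.

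Most of the work in \cite{CHPT08} lies in passing from POVMs to positive kernels, a description which is credited there to Holevo \cite{Kholevo87}. The POVM is dilated, the dilation is identified with an induced representation by the imprimitivity theorems \cite{Mackey52,Cattaneo79}, the intertwining isometries are classified by Fourier--Plancherel theory, and the kernel is built from these isometries. The treatment of observables in \cite{HaPe17} also rests on imprimitivity and Plancherel theory. More direct arguments, which first produce an operator density and then show that it can be chosen covariant, are known in finite dimension (see \cite[Chapter~4]{Holevo82} and, recently, \cite[Appendix~B.1]{HaCh26}) and for irreducible representations \cite{Kiukas06}.

Here we prove the result of \cite{CHPT08} in its full generality without Naimark dilations, induced representations, the Plancherel theorem or the Radon--Nikodym theorem. We rotate each outcome back to the base point and integrate. On a suitable algebra of finite rank operators this integral always makes sense, and Fubini's theorem shows that it determines the POVM. Covariant POVMs thus become the positive $H$-invariant functionals which agree with the trace on $G$-invariant operators. The extremality criterion is then read off from these three conditions, in both directions at once.

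Several ideas are borrowed. In finite dimension, the operator obtained by rotating outcomes back is familiar in quantum estimation as the seed of the group average of a measurement; for this averaging see \cite[Chapter~4]{Holevo82} and \cite{ChDaSa05}. We use it to \emph{prove} the structure theorem, in any dimension, since a covariant POVM equals its own average. The computation is modelled on the classical proof of the uniqueness of Haar measure (compare \cite[Proposition~1]{Kiukas06}). Restricting to a dense set of vectors with continuous densities is a feature of {\O}rsted's proof of the imprimitivity theorem \cite{Orsted79}. The final perturbation argument goes back to Arveson \cite{Arveson69} and Choi \cite{Choi75}. It is shared with \cite{CHPT08}, as is the duality argument for Corollary~\ref{cor:ext}, and we only shorten these two steps.

Section~\ref{Basic} describes the setting. Section~\ref{Structure} proves the inversion formula and translates it into the language of kernels. The extremality criteria (Theorem~\ref{th:notin} and Corollary~\ref{cor:ext}) are proved in Section~\ref{Extremal}. Besides textbook measure theory and operator theory, we use only the isotypic decomposition \eqref{decomp}, which is already needed to state the result.

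\section{Basic definitions}\label{Basic}

Hilbert spaces are complex and separable, and scalar products are linear in the second argument. We write $\elle{\hh}$ for the bounded operators on $\hh$, and $\ti(\hh)$ for the trace class operators with the trace norm.

Throughout, $G$ is a compact second countable Hausdorff group, $H$ is a closed subgroup, and $q:G\to\Omega=G/H$ is the quotient map. Integrals over $G$ and $H$ refer to the normalized Haar measures, which are both left and right invariant. We fix a strongly continuous unitary representation $U$ of $G$ in $\hh$ and abbreviate
$$
g\cdot T=U(g)TU(g)^*,\qquad g\in G,\ T\in\elle{\hh}.
$$

\begin{definition}
A \emph{POVM} is a weakly $\sigma$-additive map $\E$ from the Borel sets of $\Omega$ to the positive operators on $\hh$, with $\E(\Omega)=I$. It is \emph{$U$-covariant} if $g\cdot\E(X)=\E(gX)$ for every $g\in G$ and every Borel set $X$.
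\end{definition}

Let $\Phi$ be a bounded Borel function from $\Omega$ to a finite dimensional subspace of $\ti(\hh)$. Expanding it in a basis as $\Phi(x)=\sum_i f_i(x)T_i$, we set
$$
\int_\Omega\tr\big(\Phi(x)\de\E(x)\big)=\sum_i\int_\Omega f_i\de\nu_i,
\qquad \nu_i(X)=\tr(T_i\E(X)).
$$
This number does not depend on the basis. It is nonnegative when all $\Phi(x)$ are positive, because $\Phi$ is a uniform limit of simple functions with values in $\Phi(\Omega)$. Being a finite sum of scalar integrals, it obeys Fubini's theorem.

\section{Structure of covariant POVMs}\label{Structure}

\subsection{Preliminaries and notations}

Let $\hat G$ be the unitary dual of $G$, with $\pi\in\hat G$ acting in a space $\hh_\pi$ of finite dimension $d_\pi$. There are multiplicity spaces $\kk_\pi$, possibly infinite dimensional, such that
\begin{equation}\label{decomp}
\hh=\bigoplus_{\pi\in\hat G}\hh_\pi\otimes\kk_\pi,\qquad
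U=\bigoplus_{\pi\in\hat G}\pi\otimes I,
\end{equation}
and the bounded operators commuting with $U$ have the form $\bigoplus_\pi I\otimes T_\pi$. Let $P_\pi$ be the projection onto $\hh_\pi\otimes\kk_\pi$, and let $\hh_0$ be the algebraic sum of these subspaces. Put
\begin{gather*}
\alg=\spn\{\kb{v}{w}\mid v,w\in\hh_0\},\\
\ti_U=\{T\in\ti(\hh)\mid g\cdot T=T\ \ \forall g\in G\},\qquad
\alg_U=\alg\cap\ti_U .
\end{gather*}
The space $\alg_U$ is dense in $\ti_U$: keep finitely many of the $T_\pi$ and approximate them by finite rank operators.

A vector $v=\sum_{i=1}^{d_\pi}e_i\otimes k_i$ of $P_\pi\hh$ lies in the invariant subspace $\hh_\pi\otimes\spn\{k_i\}$. The projection $Q_v$ onto this subspace belongs to $\alg_U$, and
\begin{equation}\label{Q}
\kb{v}{v}\le\no{v}^2Q_v,\qquad Q_v\le P_\pi,\qquad \tr Q_v\le d_\pi^2 .
\end{equation}
In particular, the orbit of each $T\in\alg$ spans a finite dimensional subspace of $\alg$. All the operator valued integrals in this section are taken inside such a subspace.

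\subsection{First characterization}

\begin{definition}
A \emph{seed} is a linear functional $s:\alg\to\C$ such that
\begin{itemize}
\item[(S1)] $s(\kb{v}{v})\ge0$ for all $v\in\hh_0$, that is, $s(T)\ge0$ whenever $T\ge0$;
\item[(S2)] $s(h\cdot T)=s(T)$ for all $h\in H$ and $T\in\alg$;
\item[(S3)] $s(T)=\tr T$ for all $T\in\alg_U$.
\end{itemize}
The convex set of seeds is denoted by $\seeds$.
\end{definition}

For $T\in\alg$ and $x=gH\in\Omega$, let
$$
T_x=\int_H(gh)\cdot T\de h .
$$
This operator does not depend on the representative $g$, and it is continuous in $x$.

\begin{theorem}\label{th:seed}
The formulas
\begin{align}
\tr(T\E(X))&=\int_{q^{-1}(X)}s(a^{-1}\cdot T)\de a,\label{StoE}\\
s(T)&=\int_\Omega\tr\big(T_x\de\E(x)\big),\label{EtoS}
\end{align}
where $T\in\alg$, define mutually inverse affine bijections between $\seeds$ and the set of $U$-covariant POVMs.
\end{theorem}

\begin{proof}
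Let $\E$ be a $U$-covariant POVM and define $s$ by \eqref{EtoS}. We have $T_x\ge0$ for $T\ge0$, $(h\cdot T)_x=T_x$ for $h\in H$, and $T_x=T$ for $T\in\alg_U$. Hence $s$ is a seed. For $x=gH$, the substitution $a=bgh$ gives
$$
\int_{q^{-1}(X)}(a^{-1}\cdot T)_x\de a
=\int_H\int_G\chi_X(aH)\,(gha^{-1})\cdot T\de a\de h
=\int_G\chi_X(bx)\,b^{-1}\cdot T\de b .
$$
Integrate this identity in $x$ against $\E$. By Fubini's theorem and covariance,
$$
\int_{q^{-1}(X)}s(a^{-1}\cdot T)\de a
=\int_G\tr\big((b^{-1}\cdot T)\,\E(b^{-1}X)\big)\de b
=\tr(T\E(X)),
$$
which is \eqref{StoE}.

Conversely, let $s$ be a seed. The average $\int_Ga^{-1}\cdot T\de a$ lies in $\alg_U$ and has the same trace as $T$. By (S3), the right hand side of \eqref{StoE} therefore equals $\tr T$ when $X=\Omega$. For general $X$ and $T=\kb{v}{w}$ it is a sesquilinear form on $\hh_0$, which by (S1) lies between $0$ and the scalar product. So \eqref{StoE} defines operators $0\le\E(X)\le I=\E(\Omega)$. Weak $\sigma$-additivity holds on $\hh_0$ and extends to $\hh$ by this uniform bound. Covariance follows from the left invariance of Haar measure.

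Finally, $\E$ determines $s$. Indeed, by (S2) the integrand in \eqref{StoE} is a continuous function of $aH$, so it is determined by its integrals over the sets $q^{-1}(X)$. Its value at the identity is $s(T)$.
\end{proof}

\begin{example}\label{ex:abelian}
Let $G$ be abelian and $H$ trivial, and suppose that $\hh$ has an orthonormal basis $(e_\pi)$, indexed by distinct characters, with $U(g)e_\pi=\pi(g)e_\pi$. A seed is then a positive semidefinite matrix $c_{\rho\pi}=s(\kb{e_\pi}{e_\rho})$ with unit diagonal. Formula \eqref{EtoS} expresses its entries as Fourier coefficients:
$$
c_{\rho\pi}=\int_G\pi(g)\overline{\rho(g)}\,\ip{e_\rho}{\mathrm{d}\E(g)e_\pi}.
$$
\end{example}

\subsection{Second characterization}

The result of \cite{CHPT08} is stated for the convex set $\cc$ of maps $K:\hat G\times\hat G\to\elle{\hh}$ such that
\begin{itemize}
\item[(K1)] $\sum_{\rho,\pi}\ip{v^\rho}{K(\rho,\pi)v^\pi}\ge0$ for every finitely supported family $(v^\pi)$ in $\hh$;
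\item[(K2)] each $K(\rho,\pi)$ commutes with $U(h)$ for all $h\in H$;
\item[(K3)] $\tr(TK(\pi,\pi))=\tr(TP_\pi)$ for all $T\in\ti_U$ and $\pi\in\hat G$.
\end{itemize}
Taking $T=I\otimes T_\rho$ shows that (K3) is the partial trace condition $\mathrm{Tr}_{\hh_\rho}K(\pi,\pi)=\delta_{\rho\pi}d_\rho I_{\kk_\rho}$ used there. Such a kernel is just a seed written as a block matrix.

\begin{proposition}\label{prop:kernel}
An affine bijection $s\mapsto K$ from $\seeds$ onto $\cc$ is given by
\begin{equation}\label{StoK}
\ip{w}{K(\rho,\pi)v}=s(\kb{P_\pi v}{P_\rho w}),\qquad v,w\in\hh .
\end{equation}
\end{proposition}

\begin{proof}
Let $s\in\seeds$. By \eqref{Q}, $s(\kb{v}{v})\le d_\pi^2\no{v}^2$ for $v\in P_\pi\hh$. By the Cauchy--Schwarz inequality, \eqref{StoK} thus defines bounded operators, and these determine $s$. Conditions (S1)--(S3) give (K1)--(K3) in the same order, the last one by the density of $\alg_U$ in $\ti_U$.

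Now let $K\in\cc$. If $v\in P_\sigma\hh$ with $\sigma\ne\pi$, then \eqref{Q} and (K3) give
$$
0\le\ip{v}{K(\pi,\pi)v}\le\no{v}^2\tr(Q_vP_\pi)=0 .
$$
Since $|\ip{w}{K(\rho,\pi)v}|^2\le\ip{w}{K(\rho,\rho)w}\ip{v}{K(\pi,\pi)v}$ by (K1), it follows that
\begin{equation}\label{support}
K(\rho,\pi)=P_\rho K(\rho,\pi)P_\pi .
\end{equation}
Hence $s(T)=\sum_{\rho,\pi}\tr(TK(\rho,\pi))$ is a finite sum for $T\in\alg$, and it satisfies \eqref{StoK}, (S1) and (S2). If $T\in\alg_U$, then $T$ commutes with every $P_\pi$, so only the diagonal terms survive and $s(T)=\sum_\pi\tr(TP_\pi)=\tr T$.
\end{proof}

Together with Theorem~\ref{th:seed}, this yields the correspondence used in \cite{CHPT08}.

\begin{corollary}\label{cor:iso}
The formula
$$
\ip{w}{\E(X)v}=\int_{q^{-1}(X)}\ip{U(g)^*w}{K(\rho,\pi)U(g)^*v}\de g,
\qquad v\in P_\pi\hh,\ w\in P_\rho\hh,
$$
defines an affine bijection from $\cc$ onto the set of $U$-covariant POVMs. In particular, $\E$ is extremal in that set if and only if $K$ is extremal in $\cc$.
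\end{corollary}

\section{Extremal covariant POVMs}\label{Extremal}

\subsection{Characterization of extreme points}

Fix $K\in\cc$ and let $s$ be its seed. The reproducing kernel Hilbert space $\hh_K$ is the completion of the span of the functions $K(\cdot,\pi)v$, where $\pi\in\hat G$ and $v\in\hh$, in the scalar product
$$
\ip{K(\cdot,\rho)w}{K(\cdot,\pi)v}=\ip{w}{K(\rho,\pi)v}.
$$
The evaluation $\ev_\pi:\hh_K\to\hh$ is the adjoint of the bounded map $v\mapsto K(\cdot,\pi)v$. By (K2), the rule $\tilde U(h)\ev_\pi^*=\ev_\pi^*U(h)$ defines a strongly continuous unitary representation $\tilde U$ of $H$ in $\hh_K$. As in \cite{CHPT08}, consider the closed subspaces $\tilde\ti_U\subseteq\ti_{\tilde U}$ of $\ti(\hh_K)$ given by
\begin{align*}
\tilde\ti_U&=\overline{\spn}\,\{\ev_\pi^*T\,\ev_\pi\mid T\in\ti_U,\ \pi\in\hat G\},\\
\ti_{\tilde U}&=\{T\in\ti(\hh_K)\mid T\tilde U(h)=\tilde U(h)T\ \ \forall h\in H\}.
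\end{align*}

These objects are easily expressed through $s$. By \eqref{support} we have $\ev_\pi^*=\ev_\pi^*P_\pi$, so the sums
$$
Jv=\sum_\pi\ev_\pi^*v\quad(v\in\hh_0),\qquad
\Theta(T)=\sum_{\pi,\rho}\ev_\pi^*T\,\ev_\rho\quad(T\in\alg)
$$
are finite. The map $J$ has dense range, and
$$
\ip{Jw}{Jv}=s(\kb{v}{w}),\qquad JU(h)=\tilde U(h)J,\qquad
\Theta(\kb{v}{w})=\kb{Jv}{Jw}.
$$
Every $T\in\alg_U$ is the finite sum of the operators $P_\pi T\in\alg_U$, and $\Theta(P_\pi T)=\ev_\pi^*T\,\ev_\pi$. Since $\alg_U$ is dense in $\ti_U$, we get
\begin{equation}\label{closure}
\tilde\ti_U=\overline{\Theta(\alg_U)} .
\end{equation}

\begin{theorem}\label{th:notin}
The kernel $K$ fails to be extremal in $\cc$ if and only if some nonzero $B\in\elle{\hh_K}$ satisfies
\begin{itemize}
\item[(i)] $B\tilde U(h)=\tilde U(h)B$ for all $h\in H$;
\item[(ii)] $\tr(BT)=0$ for all $T\in\tilde\ti_U$.
\end{itemize}
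\end{theorem}

\begin{proof}
By Proposition~\ref{prop:kernel}, $K$ fails to be extremal exactly when $s+t$ and $s-t$ are both seeds for some nonzero linear functional $t$ on $\alg$. We go through the three conditions.

Condition (S1) for $s\pm t$ says that $0\le(s+t)(\kb{v}{v})\le2\no{Jv}^2$ for all $v\in\hh_0$. By the Cauchy--Schwarz inequality and the Riesz representation of bounded forms, this holds if and only if
$$
t(\kb{v}{w})=\ip{Jw}{BJv},\qquad\text{that is,}\qquad t(T)=\tr(B\,\Theta(T)),
$$
for an operator $B$ with $-I\le B\le I$. As $J$ has dense range, $t\ne0$ is equivalent to $B\ne0$. Condition (S2) now says that $\tilde U(h)^*B\tilde U(h)=B$, which is (i). Condition (S3) says that $t$ vanishes on $\alg_U$, which is (ii) by \eqref{closure}.

It remains to note that the solutions of (i) and (ii) form a linear space closed under adjoints, because $\tilde\ti_U$ is closed under adjoints. This space is therefore nonzero if and only if it contains a nonzero $B$ with $-I\le B\le I$.
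\end{proof}

\begin{corollary}\label{cor:ext}
The kernel $K$, or equivalently its $U$-covariant POVM, is extremal if and only if $\tilde\ti_U=\ti_{\tilde U}$.
\end{corollary}

\begin{proof}
The average $\pp T=\int_H\tilde U(h)T\tilde U(h)^*\de h$ is a bounded projection of $\ti(\hh_K)$ onto $\ti_{\tilde U}$. Under the duality $\ti(\hh_K)^*=\elle{\hh_K}$, the operators satisfying (i) are the functionals invariant under conjugation by $\tilde U$, namely the $\varphi\circ\pp$ with $\varphi\in\ti_{\tilde U}^*$. Condition (ii) says that $\varphi$ vanishes on $\tilde\ti_U$. By the Hahn--Banach theorem, a nonzero such $\varphi$ exists if and only if $\tilde\ti_U\ne\ti_{\tilde U}$.
\end{proof}

\begin{example}
In Example~\ref{ex:abelian}, the vectors $\eta_\pi=Je_\pi$ are total in $\hh_K$ and have Gram matrix $(c_{\rho\pi})$. By \eqref{closure} and Corollary~\ref{cor:ext}, this matrix is extremal exactly when the operators $\kb{\eta_\pi}{\eta_\pi}$ span a dense subspace of $\ti(\hh_K)$. This is the criterion of \cite{LiTa94,KiPe08}.
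\end{example}

\subsection{Rank 1 extremals}

The rank of $K$ is the dimension of $\hh_K$. We close by recovering \cite[Proposition~5]{CHPT08}, whose finite dimensional case is \cite[Corollary~1]{ChDa04}.

\begin{proposition}
If $K\in\cc$ has rank $1$, then it is an extreme point of $\cc$.
\end{proposition}

\begin{proof}
Take a nonzero vector $v$ in some $P_\pi\hh$. Then $\tr\Theta(Q_v)=s(Q_v)=\tr Q_v>0$, so $\tilde\ti_U\ne\{0\}$. Since $\ti(\hh_K)$ is one dimensional, $\tilde\ti_U=\ti_{\tilde U}$ and Corollary~\ref{cor:ext} applies.
\end{proof}

\end{document}
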